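\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examplei}{Example}
\numberwithin{equation}{section}

\newcommand{\Cf}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\ps}{\llbracket t\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
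\DeclareMathOperator{\CM}{\mathsf{CM}}

\begin{document}

\title{An explicit order categorifying partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet and Iyama used Cohen-Macaulay modules over an order to categorify the cluster algebra of a partial flag variety, with all its coefficients. We give a short proof of their theorem. The order is written down directly: it consists of the power series of endomorphisms of an injective module whose constant term preserves a free submodule. Its properties follow from the computation of a single module $U$, and the exchange relations follow from homogeneity. The argument also yields their equivalence $(\CM_eA)/[Ae]\cong\Sub U$ for general orders.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Delta$ be a simply laced Dynkin diagram, $J$ a non-empty set of its vertices and $\FF$ the corresponding partial flag variety. Geiss, Leclerc and Schr\"oer \cite{GLS08} found a cluster algebra $\tA$ inside the multi-homogeneous coordinate ring $\Cf[\FF]$, and described it through a category $\Sub Q_J$ of modules over the preprojective algebra $\Pi$. All cluster variables and coefficients come from rigid objects of this category, except the principal minors $\Delta_j$ for $j\in J$. Jensen, King and Su \cite{JKS16} supplied the missing object for Grassmannians by passing to modules over an order, and Demonet and Iyama \cite{DI16} treated every pair $(\Delta,J)$. In type $A$ there is also a later model, due to Jensen and Su \cite{JS24}, which is built from the Auslander algebra of $\Cf[t]/(t^n)$.

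The aim of this paper is a short proof of the theorem of Demonet and Iyama. Let $R:=k\ps$ for a field $k$. Given an $R$-order $A$ and an idempotent $e\in A$, write $\CM_eA$ for the category of $A$-modules $X$ that are free of finite rank over $R$ and for which $eX$ is projective over $eAe$.

\begin{theoremi}[Theorems \ref{existence} and \ref{categ}; {\cite[Theorems 6.10 and 6.12]{DI16}}]\label{thA}
For every $(\Delta,J)$ one can find a $\Cf\ps$-order $A$ and an idempotent $e\in A$ for which $\CM_eA$ is a stably $2$-Calabi-Yau Frobenius category, together with a cluster character $\psi:\CM_eA\to\Cf[\FF]$ which, on isomorphism classes, gives
\begin{enumerate}[\rm (a)]
\item a bijection from the reachable indecomposable rigid objects onto the cluster variables and coefficients of $\tA$;
\item a bijection, compatible with mutation, from the reachable basic cluster tilting objects onto the clusters of $\tA$.
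\end{enumerate}
\end{theoremi}

Our $\psi$ is the same map as in \cite{DI16}, where its target is written $\tA$. That is correct on sums of reachable rigid objects, and on all objects whenever $\tA=\Cf[\FF]$, as in type $A$. It is not correct in general: Example \ref{D4} gives a non-rigid object in type $D_4$ whose character lies outside $\tA$. This correction is the only change in the statement.

The link with $\Sub Q_J$ comes from a result on orders. Suppose that $B:=A/(e)$ is finite dimensional. Let $K$ be the fraction field of $R$ and put $U:=\Hom_A(B,Ae\otimes_R(K/R))$. Demonet and Iyama obtain an equivalence $(\CM_eA)/[Ae]\cong\Sub U$ under two vanishing conditions on extension groups, called (E1) and (E2). We recover it, and show that these conditions can be read off from $U$.

\begin{theoremi}[Theorem \ref{equiv}]\label{thB}
Conditions {\rm (E1)} and {\rm (E2)} both hold if and only if $U$ is an injective $B$-module and $eAe\to\End_B(U)$ is surjective. In that case $B\otimes_A-$ induces an equivalence of exact categories $(\CM_eA)/[Ae]\cong\Sub U$.
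\end{theoremi}

This criterion is easy to check on the following order.

\begin{theoremi}[Theorem \ref{order}]\label{thC}
Let $B$ be a finite dimensional $k$-algebra and $Q$ a faithful injective $B$-module. Embed $B$ in some $Q'\in\add Q$, let $e$ be the projection of $Q\oplus Q'$ onto $Q$, and put
\[A:=\{a_0+a_1t+\cdots\in\End_B(Q\oplus Q')\ps\mid a_0\text{ maps }0\oplus B\text{ into itself}\,\}.\]
Then $A/(e)\cong B$ and $U\cong Q$, and the conditions of Theorem \ref{thB} are satisfied.
\end{theoremi}

\begin{examplei}
Let $B$ be the algebra of triangular $n\times n$ matrices and $Q=k^n$. Then $B$ is the direct sum of the $n$ non-zero submodules of $Q$, so we may take $Q'=Q^n$. The order $A$ consists of the matrices in $M_{n+1}(R)$ that are triangular modulo $t$. For $k=\Cf$ this is the case $\FF=\mathbb P^n$ of Theorem \ref{thA}, and the $n+1$ indecomposable objects of $\CM_eA$ give the homogeneous coordinates.
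\end{examplei}

In \cite{DI16} the order is first built for the full flag variety. It is then replaced by the endomorphism ring of a lattice, by means of a change of orders theorem comparing two module categories. Theorem \ref{thC}, whose proof takes half a page, replaces both stages. We also need neither the general theory of ideal quotients and torsion pairs of \cite[Sections 3 and 4]{DI16}, nor the computation of the projective summands in exchange sequences \cite[Proposition 5.9 and Lemma 6.14]{DI16}. No result of \cite{DI16} is used. The input on cluster algebras is the work of Geiss, Leclerc and Schr\"oer, as it is there.

Several ideas are borrowed. The formula for $A$ was found by unwinding the endomorphism ring of \cite[Section 2.2]{DI16}, and rings of this shape belong to the theory of idealizers \cite{Ro72}. Lemma \ref{pairs} and the long exact sequences proving Theorem \ref{equiv}(b) are condensed from \cite[Lemmas 4.2, 4.5, 5.4 and Proposition 5.3]{DI16}, which extend arguments of \cite{JKS16}. The idea of defining $\psi$ by homogenizing in a degree that is additive on exact sequences is that of \cite{JKS16} for Grassmannians; see also \cite{JS24}.

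Section \ref{s:main} states the results on orders, and Section \ref{s:proofs} proves them. Theorem \ref{thA} is deduced in Section \ref{s:flag}.

\section{Main results}\label{s:main}

\subsection{Orders}\label{ss:orders}
Let $R$ be a complete discrete valuation ring with uniformizer $t$ and fraction field $K$. Let $A$ be an \emph{$R$-order}, that is, an $R$-algebra which is free of finite rank over $R$. Let $e\in A$ be an idempotent such that $B:=A/(e)$ has finite length over $R$. The categories
\[\md_eA:=\{X\in\md A\mid eX\in\proj eAe\},\qquad \CM_eA:=\{X\in\md_eA\mid X\text{ is free over }R\}\]
are closed under extensions in $\md A$, so they are exact categories. The same is true of $\md B$, which consists of the modules killed by $e$. Every $X\in\md_eA$ has a canonical exact sequence
\begin{equation}\label{can}
0\to TX\to X\to FX\to0,\qquad TX:=AeX,\quad FX:=B\otimes_AX.
\end{equation}
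For $P\in\add Ae$, let $U^P:=\Hom_A(B,P\otimes_R(K/R))$ be the largest submodule of $(P\otimes_RK)/P$ killed by $e$. If $t^nB=0$, then $U^P\subset t^{-n}P/P$, so $U^P\in\md B$. This defines an additive functor $P\mapsto U^P$, $f\mapsto U^f$. Put $U:=U^{Ae}$. We consider the two conditions of \cite{DI16} and two conditions on $U$:
\begin{itemize}
\item[(E1)] $\Ext^1_A(\CM_eA,Ae)=0$;
\item[(E2)] $\Ext^2_{\md_eA}(\md_eA,Ae)=0$;
\item[(U1)] $U$ is an injective $B$-module;
\item[(U2)] the map $eAe=\End_A(Ae)\to\End_B(U)$, $f\mapsto U^f$, is surjective.
\end{itemize}

\begin{theorem}\label{equiv}
\begin{enumerate}[\rm (a)]
\item {\rm (E1)} and {\rm (E2)} both hold if and only if {\rm (U1)} and {\rm (U2)} both hold.
\end{enumerate}
Suppose that these conditions are satisfied.
\begin{enumerate}[\rm (a)]\setcounter{enumi}{1}
\item The functor $F:\CM_eA\to\Sub U$ is exact and induces isomorphisms on $\Ext^1$. It gives an equivalence of exact categories $(\CM_eA)/[Ae]\cong\Sub U$, the exact structure of the quotient being inherited from $\CM_eA$.
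\item $F$ gives a bijection from the isomorphism classes of indecomposable objects of $\CM_eA$ outside $\add Ae$ onto those of indecomposable objects of $\Sub U$.
\item If $\Sub U$ is Frobenius, then so is $\CM_eA$.
\end{enumerate}
\end{theorem}

\subsection{Construction of orders}
Here $R=k\ps$. Let $B$ be a finite dimensional $k$-algebra and $Q\in\md B$ a faithful injective module. Choose $Q'\in\add Q$ and an element $v\in Q'$ with zero annihilator. For instance, a basis of $Q$ gives such an element of $Q^{\dim Q}$. Put
\[V:=Q\oplus Q',\qquad \Sigma:=\End_B(V)\ps,\qquad A:=\{a\in\Sigma\mid va_0\in Bv\},\]
where $a_0$ denotes the constant term of $a$. Let $e\in\End_B(V)$ be the projection onto $Q$.

\begin{theorem}\label{order}
The ring $A$ is an $R$-order containing $e$, and the following assertions hold.
\begin{enumerate}[\rm (a)]
\item $A/(e)\cong B$ as $k$-algebras, and $eAe=\End_B(Q)\ps$.
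\item There is an isomorphism $U\cong Q$ of $B$-modules under which each $c\in eAe$ acts as its constant term $c_0$. In particular {\rm (U1)} and {\rm (U2)} hold.
\end{enumerate}
\end{theorem}

If $B$ is selfinjective, the choice $Q=Q'=B$ and $v=1$ gives $A=B\otimes_k\left[\begin{smallmatrix}R&R\\ tR&R\end{smallmatrix}\right]$, the order used in \cite{DI16} for the full flag variety.

\subsection{Notations}
Modules are left modules. Morphisms act on the right, so $fg$ means $f$ followed by $g$. We write $\Sub M$ for the category of submodules of finite direct sums of copies of $M$, and $[M]$ for the ideal of morphisms factoring through $\add M$. Extension groups in an exact category are those of Yoneda.

\section{Equivalences attached to an order with an idempotent}\label{s:proofs}

\subsection{Proof of Theorem \ref{equiv}}
We first describe the objects of $\CM_eA$ as submodules of the modules $U^P$.

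\begin{lemma}\label{pairs}
\begin{enumerate}[\rm (a)]
\item We have $TX\in\add Ae$ for all $X\in\md_eA$. On $\md_eA$, the functor $T$ turns short exact sequences into split ones, and $F$ is exact.
\item There is an isomorphism $\Hom_B(M,U^P)\cong\Ext^1_A(M,P)$, natural in $M\in\md B$ and $P\in\add Ae$.
\item If $X\in\CM_eA$, then $FX\subset U^{TX}$, and this inclusion corresponds under {\rm (b)} to the class of \eqref{can}. Conversely, for $P\in\add Ae$ and any submodule $M\subset U^P$, there is $X\in\CM_eA$ with $TX=P$ and $FX=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $Ae\otimes_{eAe}eX$ lies in $\add Ae$, so it is free over $R$. The kernel of its natural map onto $TX$ is killed by $e$, hence is torsion over $R$, hence vanishes. Thus $TX\cong Ae\otimes_{eAe}eX$. Multiplication by $e$ turns a short exact sequence of $\md_eA$ into a split one, so $T$ does too. The snake lemma then shows that $F$ is exact.

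(b) The element $t$ acts nilpotently on $M$ and invertibly on $P\otimes_RK$, so $\Ext^i_A(M,P\otimes_RK)=0$ for all $i\geq0$. Now apply $\Hom_A(M,-)$ to
\begin{equation}\label{PK}
0\to P\to P\otimes_RK\to P\otimes_R(K/R)\to0.
\end{equation}

(c) As $X$ is torsion-free and $FX$ is torsion, we have $TX\subset X\subset TX\otimes_RK$. So $FX\subset U^{TX}$, and \eqref{can} is the pullback of \eqref{PK}, for $P=TX$, along this inclusion. Conversely, the preimage $X$ of $M$ in $P\otimes_RK$ is finitely generated and torsion-free, and $eX=eP$. Hence $X\in\CM_eA$, $TX=P$ and $FX=M$.
\end{proof}

Apply $\Hom_A(-,Ae)$ to \eqref{can}. Since $TX$ is projective, Lemma \ref{pairs}(b) gives an exact sequence
\begin{equation}\label{key}
\Hom_A(TX,Ae)\xrightarrow{\ \delta\ }\Hom_B(FX,U)\to\Ext^1_A(X,Ae)\to0,
\end{equation}
natural in $X\in\md_eA$. If $X\in\CM_eA$, then $\delta(f)$ is the restriction of $U^f$ to $FX$, by Lemma \ref{pairs}(c).

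\begin{proof}[Proof of Theorem \ref{equiv}]
(a) Every class in $\Ext^2$ is a product of two short exact sequences. So, by the long exact sequence, (E2) says that $\Ext^1_A(-,Ae)$ sends admissible monomorphisms of $\md_eA$ to surjections. On $\md B$ this functor is $\Hom_B(-,U)$, so (E2) implies (U1). Conversely, (U1) implies (E2) by \eqref{key} and the exactness of $F$.

Now assume (U1). By \eqref{key}, condition (E1) says that $\delta$ is surjective for all $X\in\CM_eA$. For the object with $TX=Ae$ and $FX=U$, this is (U2). Conversely, any map $FX\to U$ extends to $U^{TX}$ by (U1), and the extension has the form $U^f$ by (U2) and additivity.

(b) The category $\Sub U$ is closed under extensions in $\md B$, by (U1) and the horseshoe lemma. Lemma \ref{pairs} shows that $F:\CM_eA\to\Sub U$ is well defined, exact and dense. Let $X,Y\in\CM_eA$. By (E1) and (E2), we have $\Ext^i_{\md_eA}(X,TY)=0$ for $i=1,2$. The canonical sequence of $Y$ therefore gives
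\[\Hom_A(X,Y)/\Hom_A(X,TY)\cong\Hom_A(X,FY),\qquad\Ext^1_A(X,Y)\cong\Ext^1_A(X,FY).\]
Since $TX$ is projective and $\Hom_A(TX,FY)=0$, the canonical sequence of $X$ gives
\[\Hom_A(X,FY)\cong\Hom_B(FX,FY),\qquad\Ext^1_A(X,FY)\cong\Ext^1_B(FX,FY).\]
The two composite isomorphisms are induced by $F$; for $\Ext^1$, use the natural morphism from a short exact sequence $\xi$ to $F\xi$. Thus $F$ is full and bijective on $\Ext^1$. The morphisms it kills factor through $\add Ae$, and $F(Ae)=0$, so $(\CM_eA)/[Ae]\to\Sub U$ is an equivalence. Finally, the short exact sequences of $\Sub U$ are, up to isomorphism, exactly the images of those of $\CM_eA$. Hence these images form an exact structure on the quotient, for which the equivalence is one of exact categories.

(c) Both categories are Krull-Schmidt, as $R$ is complete. Let $X$ be indecomposable and not in $\add Ae$. Then $FX\neq0$, so $\End_B(FX)$ is a non-zero quotient of the local ring $\End_A(X)$. Hence $FX$ is indecomposable, and an endomorphism of $X$ is invertible if its image under $F$ is. If $Y$ is another such object and $FX\cong FY$, lifts of two mutually inverse isomorphisms thus show that $X\cong Y$. Surjectivity follows from the density of $F$.

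(d) By (b), an object $X$ is projective, or injective, if and only if $FX$ is. Given $X$, take a short exact sequence $0\to FY\to L\to FX\to0$ with $L$ projective in $\Sub U$. By (b) it is isomorphic to the image of a sequence $0\to Y\to Z\to X\to0$, and $Z$ is projective. So $\CM_eA$ has enough projective objects. The argument for injective objects is dual.
\end{proof}

\subsection{Proof of Theorem \ref{order}}
The set $A$ is an $R$-subalgebra of $\Sigma$ containing $t\Sigma$, so it is an $R$-order. Since $ve=0$, we have
\begin{equation}\label{corners}
eA=e\Sigma\quad\text{and}\quad Ae=\{x\in\Sigma e\mid vx_0=0\}.
\end{equation}
In particular $e\in A$ and $eAe=\End_B(Q)\ps$. Since $V\in\add Q$, we can write
\begin{equation}\label{one}
1=\sum_ip_iq_i\quad\text{with }p_i\in\Sigma e\text{ and }q_i\in e\Sigma=eA.
\end{equation}

(a) The rule $va_0=\rho(a)v$ defines a morphism of $k$-algebras $\rho:A\to B$. It is surjective, because every endomorphism of $Bv\cong B$ extends to the injective module $V$. We have $e\in\Ker\rho$. Conversely, if $\rho(a)=0$, then $ap_i\in Ae$ by \eqref{corners}, so $a=\sum_i(ap_i)q_i\in AeA$. Thus $\Ker\rho=(e)$.

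(b) Let $x\in Ae\otimes_RK=\Sigma e\otimes_RK$. Its class modulo $Ae$ lies in $U$ if and only if $eAx\subset Ae$, that is, $e\Sigma x\subset e\Sigma e$. This is true if $x\in\Sigma e$. Conversely, it implies $x=\sum_ip_i(q_ix)\in\Sigma e$ by \eqref{one}. Hence $U=\Sigma e/Ae$. Consider the map
\[\Sigma e=\Hom_B(V,Q)\ps\to Q,\qquad x\mapsto vx_0.\]
It is surjective because $Bv\cong B$ and $Q$ is injective, and its kernel is $Ae$ by \eqref{corners}. For $a\in A$ and $c\in eAe$, it sends $axc$ to $\rho(a)(vx_0)c_0$. So it induces the required isomorphism $U\cong Q$.\qed

\section{The cluster algebra of a partial flag variety}\label{s:flag}

\subsection{The results of Geiss, Leclerc and Schr\"oer}
Let $G$ be the simply connected complex group of type $\Delta$, and $N$ its maximal unipotent subgroup generated by the simple root subgroups $x_i(s)$. Weights are compared coefficientwise in the basis of fundamental weights $\varpi_i$. The ring $\Cf[\FF]$ is a subalgebra of $\Cf[G]$ graded by $\sum_{j\in J}\N\varpi_j$. The principal minor $\Delta_j$ has degree $\varpi_j$ and equals $1$ on $N$.

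Let $S_i$ be the simple $\Pi$-module at the vertex $i$, let $Q_i$ be its injective hull, and put $Q_J:=\bigoplus_{j\in J}Q_j$. A Frobenius category is \emph{stably $2$-Calabi-Yau} if $\Ext^1(X,Y)$ is bifunctorially dual to $\Ext^1(Y,X)$. A \emph{cluster character} is a map $\psi$ from isomorphism classes of objects to a commutative ring such that $\psi_{X\oplus Y}=\psi_X\psi_Y$ for all $X,Y$, and $\psi_X\psi_Y=\psi_Z+\psi_{Z'}$ whenever $\dim\Ext^1(X,Y)=1$ and
\begin{equation}\label{exch}
0\to Y\to Z\to X\to0,\qquad0\to X\to Z'\to Y\to0
\end{equation}
are non-split. An object $X$ is \emph{rigid} if $\Ext^1(X,X)=0$, and \emph{cluster tilting} if $\add X=\{Y\mid\Ext^1(Y,X)=0\}$. A \emph{mutation} passes from a basic cluster tilting object to another one by replacing a single indecomposable summand. Once an initial cluster tilting object is fixed, those obtained from it by mutations are called \emph{reachable}, and so are their summands.

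We use the following four results.
\begin{enumerate}[\rm (G1)]
\item \cite[Lemma 2.4 and its proof]{GLS08} For $0\neq f\in\Cf[N]$, let $d_i(f)$ be the degree in $s$ of the function $f(x_i(s)x)$ on $\Cf\times N$, and put $d(f):=\sum_id_i(f)\varpi_i$. For $\lambda\in\sum_{j\in J}\N\varpi_j$, the restriction map $\Cf[\FF]_\lambda\to\Cf[N]$ is injective, and $f$ lies in its image if and only if $d(f)\leq\lambda$. If $d(f)\in\sum_{j\in J}\N\varpi_j$, the preimage of $f$ of degree $d(f)$ is denoted by $\tilde f$.

\item \cite{GLS05,GLS06}, \cite[Theorem 2]{GLS07} There is a cluster character $\varphi:\md\Pi\to\Cf[N]$ such that, for every sequence of vertices $i_1,\dots,i_\ell$,
\[\varphi_M(x_{i_1}(s_1)\cdots x_{i_\ell}(s_\ell))=\sum_{m\in\N^\ell}\chi(\Phi_{M,m})\frac{s_1^{m_1}\cdots s_\ell^{m_\ell}}{m_1!\cdots m_\ell!}.\]
Here $\chi$ is the Euler characteristic, and $\Phi_{M,m}$ is the variety of composition series of $M$ whose factors, from the bottom, are $m_1$ copies of $S_{i_1}$, then $m_2$ copies of $S_{i_2}$, and so on.

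\item \cite[Section 3]{GLS08}, \cite[Section 1.5]{GLS07} The category $\Sub Q_J$ is closed under extensions in $\md\Pi$. It is Frobenius and stably $2$-Calabi-Yau.

\item \cite[Theorem 10.2]{GLS08} There are an initial cluster tilting object of $\Sub Q_J$ and a cluster algebra $\tA\subset\Cf[\FF]$, having the $\Delta_j$ for $j\in J$ among its coefficients, with the following properties. The map $M\mapsto\tilde\varphi_M$ is a bijection from the reachable indecomposable rigid objects onto the cluster variables and the other coefficients. The map $\bigoplus_rM_r\mapsto\{\tilde\varphi_{M_r}\}_r\cup\{\Delta_j\}_{j\in J}$ is a bijection from the reachable basic cluster tilting objects onto the clusters, and it is compatible with mutation.
\end{enumerate}

For $M\in\md\Pi$, put $\sigma(M):=\sum_i\dim\Hom_\Pi(S_i,M)\,\varpi_i$. The next fact underlies \cite[Section 10.1]{GLS08}; we include its proof.

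\begin{lemma}\label{socle}
For every $M\in\md\Pi$, we have $\varphi_M\neq0$ and $d(\varphi_M)=\sigma(M)$.
\end{lemma}

\begin{proof}
Fix $i$, and let $M'\cong S_i^m$ be the $S_i$-isotypic part of $\soc M$. As $\Ext^1_\Pi(S_i,S_i)=0$, a composition series of $M$ begins with at most $m$ factors $S_i$, and if it begins with $m$ of them it passes through $M'$. The complete flags in $M'$ form a variety of Euler characteristic $m!$. So (G2) gives
\[\varphi_M(x_i(s)x)=s^m\varphi_{M/M'}(x)+(\text{terms of lower degree in }s).\]
Choosing $i$ with $m>0$, we get $\varphi_M\neq0$ by induction on $\dim M$, starting from $\varphi_0=1$. The same formula then gives $d_i(\varphi_M)=m$ for every $i$.
\end{proof}

\subsection{Categorification by $\CM_eA$}
Let $R:=\Cf\ps$, and let $I_J\subset\Pi$ be the annihilator of $Q_J$. The following is \cite[Definition 6.7]{DI16}, where $\soc U^P$ is called the $B$-cotop of $P$.

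\begin{definition}
An $R$-order $A$ with an idempotent $e$ \emph{models} $(\Delta,J)$ if
\begin{itemize}
\item $B:=A/(e)$ is isomorphic to $\Pi/I_J$ as a $\Cf$-algebra;
\item (E1) and (E2) hold;
\item up to isomorphism, the indecomposable summands of $Ae$ form a family $(P_j)_{j\in J}$ with $\soc U^{P_j}\cong S_j$.
\end{itemize}
\end{definition}

\begin{theorem}\label{existence}
Every $(\Delta,J)$ is modelled by some pair $(A,e)$.
\end{theorem}

\begin{proof}
The module $Q_J$ is faithful and injective over $\Pi/I_J$, so Theorem \ref{order} applies. Conditions (E1) and (E2) hold by Theorem \ref{equiv}(a). Write $e=\sum_{j\in J}e_j$, where $e_j$ is the projection onto the summand $Q_j$ of $Q_J$. Then $P_j:=Ae_j$ is indecomposable because $e_jAe_j=\End_\Pi(Q_j)\ps$ is local, and $U^{P_j}=Ue_j\cong Q_j$.
\end{proof}

From now on, $(A,e)$ is any pair modelling $(\Delta,J)$. The $B$-module $U^{P_j}$ is injective with socle $S_j$, so $U^{P_j}\cong Q_j$ and $\Sub U=\Sub Q_J$. By Theorem \ref{equiv}(b) and (G3), the functor $F$ induces bifunctorial isomorphisms
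\begin{equation}\label{ext}
\Ext^1_A(X,Y)\cong\Ext^1_\Pi(FX,FY)\qquad(X,Y\in\CM_eA).
\end{equation}
By Theorem \ref{equiv}(c), the indecomposable objects of $\CM_eA$ are the $P_j$ and, for each indecomposable $M\in\Sub Q_J$, one object $\hat M$ with $F\hat M\cong M$.

For $X\in\CM_eA$, put $\deg X:=\sigma(U^{TX})\in\sum_{j\in J}\N\varpi_j$. This is additive on short exact sequences by Lemma \ref{pairs}(a), and $\sigma(FX)\leq\deg X$ by Lemma \ref{pairs}(c). So (G1) and Lemma \ref{socle} justify the following definition.

\begin{definition}
For $X\in\CM_eA$, let $\psi_X$ be the unique element of $\Cf[\FF]$ of degree $\deg X$ whose restriction to $N$ is $\varphi_{FX}$.
\end{definition}

\begin{theorem}\label{categ}
\begin{enumerate}[\rm (a)]
\item The category $\CM_eA$ is Frobenius and stably $2$-Calabi-Yau.
\item The map $\psi$ is a cluster character, with $\psi_{P_j}=\Delta_j$ and $\psi_{\hat M}=\tilde\varphi_M$.
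\item The basic cluster tilting objects of $\CM_eA$ are the objects $\bigoplus_{j\in J}P_j\oplus\bigoplus_r\hat M_r$, where $\bigoplus_rM_r$ is a basic cluster tilting object of $\Sub Q_J$ with indecomposable summands $M_r$.
\item Take as initial object the one corresponding to that of {\rm (G4)}. Then $\psi$ gives the bijections {\rm (a)} and {\rm (b)} of Theorem \ref{thA}.
\end{enumerate}
\end{theorem}

The values in (b) show that $\psi$ is the map of \cite[Definition 6.11]{DI16}.

\begin{proof}
(a) This follows from (G3), Theorem \ref{equiv}(d) and \eqref{ext}.

(b) Suppose that $\dim\Ext^1_A(X,Y)=1$, and consider non-split sequences \eqref{exch}. By \eqref{ext}, we have $\dim\Ext^1_\Pi(FX,FY)=1$ and their images under $F$ do not split. So (G2) shows that $\psi_X\psi_Y=\psi_Z+\psi_{Z'}$ holds on $N$. All three terms have degree $\deg X+\deg Y$, so the identity holds in $\Cf[\FF]$ by (G1). The same argument gives $\psi_{X\oplus Y}=\psi_X\psi_Y$ for all $X,Y$.

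Both $\psi_{P_j}$ and $\Delta_j$ have degree $\varpi_j$ and equal $1$ on $N$, so they coincide. Let $M\in\Sub Q_J$ be indecomposable. Its injective hull has the form $U^P$, and Lemma \ref{pairs}(c) gives an object $X$ with $FX\cong M$ and $\deg X=\sigma(U^P)=\sigma(M)$. Since $\hat M$ is a summand of $X$, we get
\[\sigma(M)\leq\deg\hat M\leq\deg X=\sigma(M).\]
Thus $\deg\hat M=d(\varphi_M)$ by Lemma \ref{socle}, which means that $\psi_{\hat M}=\tilde\varphi_M$.

(c) By \eqref{ext}, we have $\Ext^1_A(P_j,X)=0$ for all $X$, and $\Ext^1_A(\hat M,X)=0$ if and only if $\Ext^1_\Pi(M,FX)=0$. Hence $X$ is cluster tilting if and only if every $P_j$ is a summand of $X$ and $FX$ is cluster tilting.

(d) The bijection in (c) preserves the relation of differing in a single indecomposable summand, so it preserves mutation and reachability. The reachable indecomposable rigid objects of $\CM_eA$ are therefore the $P_j$ and the $\hat M$ with $M$ reachable. The assertion now follows from (b) and (G4).
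\end{proof}

Theorems \ref{existence} and \ref{categ} prove Theorem \ref{thA}. The last example is not part of the proof. It shows that $\psi$ need not take all its values in $\tA$, in line with the localization that appears when $\tA$ is compared with $\Cf[\FF]$ in \cite{GLS08}.

\begin{example}\label{D4}
Let $\Delta=D_4$, with central vertex $c$ and outer vertices $1,2,3$, and let $J=\{c\}$. Let $M$ be the $\Pi$-module with basis $u,w$ at $c$ and $z_i$ at $i$, in which the arrow $c\to i$ sends $u$ to $z_i$ and $w$ to $0$, and the arrow $i\to c$ sends $z_i$ to $\gamma_iw$, with $(\gamma_1,\gamma_2,\gamma_3)=(1,1,-2)$. Then $\soc M\cong S_c$, so $\psi_{\hat M}$ has degree $\varpi_c$.

Suppose that $\psi_{\hat M}\in\tA$. The generators of $\tA$ are homogeneous of non-zero degree, so $\psi_{\hat M}$ is a linear combination of those of degree $\varpi_c$. Restricting to $N$, we see that $\varphi_M$ is a linear combination of functions $\varphi_L$ with $L$ rigid, possibly zero. Consider the coefficient of $s_1\cdots s_5$ in
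\[\varphi_L(x_c(s_1)x_1(s_2)x_2(s_3)x_3(s_4)x_c(s_5)).\]
It is the Euler characteristic of the variety of composition series of $L$ with factors $S_c,S_1,S_2,S_3,S_c$. For $L=M$ this variety is a point. For $L$ rigid it is empty. Indeed, if $L$ has such a series, then it has a non-scalar endomorphism $L\to S_c\to L$, and the Tits form $q$ takes the value $1$ on its dimension vector. Crawley-Boevey's formula \cite[Lemma 1]{CB00} then gives
\[\dim\Ext^1_\Pi(L,L)=2\dim\End_\Pi(L)-2q(\underline{\dim}\,L)\geq2.\]
This contradiction shows that $\psi_{\hat M}\notin\tA$.
\end{example}

\begin{thebibliography}{GLS08}

\bibitem[CB00]{CB00} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem[DI16]{DI16} L. Demonet and O. Iyama, \emph{Lifting preprojective algebras to orders and categorifying partial flag varieties}, Algebra Number Theory \textbf{10} (2016), 1527--1579. Statement numbers refer to arXiv:1503.02362.

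\bibitem[GLS05]{GLS05} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 193--253.

\bibitem[GLS06]{GLS06} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. \textbf{165} (2006), 589--632.

\bibitem[GLS07]{GLS07} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras II: a multiplication formula}, Compos. Math. \textbf{143} (2007), 1313--1334.

\bibitem[GLS08]{GLS08} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Partial flag varieties and preprojective algebras}, Ann. Inst. Fourier \textbf{58} (2008), 825--876.

\bibitem[JKS16]{JKS16} B. T. Jensen, A. King and X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 185--212.

\bibitem[JS24]{JS24} B. T. Jensen and X. Su, \emph{Auslander algebras, flag combinatorics and quantum flag varieties}, arXiv:2408.04753.

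\bibitem[Ro72]{Ro72} J. C. Robson, \emph{Idealizers and hereditary Noetherian prime rings}, J. Algebra \textbf{22} (1972), 45--81.

\end{thebibliography}

\end{document}
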